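\documentclass[prd,twocolumn,nofootinbib,floatfix]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}

\def\fsu5{$\mathcal{F}$-$SU(5)$}
\def\sSI{\sigma_{\rm SI}}

\begin{document}

\title{A Floor for Supersymmetric Dark Matter at LZ from Slepton Masses:\\
Non-Decoupling Correlations in No-Scale $\mathcal{F}$-$SU(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In No-Scale flipped $SU(5)\times U(1)_X$ with vector-like particles (No-Scale $\mathcal{F}$-$SU(5)$), numerical scans have linked the direct detection rate of bino dark matter to gluino production at the LHC. Both signals fade as the gluino becomes heavy. We derive a correlation that survives in this regime. The tau Yukawa coupling splits the right-handed selectron from the light stau, and we prove at one loop that $\Delta^2\simeq m_{\tilde e_R}^2-m_{\tilde\tau_1}^2$ bounds the Higgs bilinear mass, $|\mu|\le K\Delta\cos\beta$, with $K$ given in closed form. For $\mu>0$ the spin-independent cross section then has a floor, $\sSI\gtrsim10^{-48}\,{\rm cm}^2\,(100~{\rm GeV}/\Delta)^2$, which does not weaken as the superpartner scale is raised from 2 to 100 TeV. The result covers $2\le\tan\beta\le25$, universal or split gaugino masses, and any universal scalar mass. It uses no relic density constraint. The floor of the recently proposed slepton bulk region lies within a factor of about four of the present LZ limit.
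\end{abstract}

\maketitle

\section{Introduction}

Evidence for non-luminous matter has accumulated since Zwicky's study of the Coma cluster~\cite{Zwicky}, and the microwave background now fixes its abundance at $\Omega h^2\simeq0.12$~\cite{Planck}. Supersymmetry (SUSY) with $R$-parity offers the lightest neutralino as a candidate~\cite{neutralino}. Two kinds of experiment are needed to confirm it. A collider must find the superpartners, and an underground detector must show that the neutralino populates our halo.

Neither has yet done so. The LHC excludes gluinos below about 2.25 TeV in the decay modes relevant here~\cite{Ford,LMN26}, while LUX-ZEPLIN (LZ) has reached nucleon cross sections of a few times $10^{-48}~{\rm cm}^2$~\cite{LZ}. It is therefore important to know whether a model with a very heavy gluino must still give a visible recoil signal.

We address this question in No-Scale \fsu5, which combines flipped $SU(5)$~\cite{flipped}, vector-like ``flippon'' multiplets~\cite{JLN}, and No-Scale supergravity~\cite{noscale}. Li, Maxin, Nanopoulos and Walker~\cite{Race} showed numerically that its spin-independent cross section $\sSI$ is correlated with its LHC multijet rate, for gluinos up to 1.2 TeV. Later scans reached heavier spectra~\cite{King,Ford} and a generalized model with two independent gaugino masses~\cite{Yin,LMN26}.

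In this work we derive an inequality that ties $\sSI$ to the sleptons. For heavy higgsinos the scattering amplitude is of order $1/(\mu\tan\beta)$. The splitting of the squared selectron and stau masses grows as $\tan^2\beta$ times the square of the $SU(5)$ gaugino mass, and that same mass controls $\mu$. A given splitting therefore limits the product $\mu\tan\beta$. If the gluino is made heavier, $\tan\beta$ must fall, and the recoil signal remains. We prove this with explicit constants, keeping all three third-family Yukawa couplings and both stages of unification.

\section{The Current State of Bino Detection}

The LZ limit reaches $2.2\times10^{-48}~{\rm cm}^2$ at a mass of 40 GeV and is roughly $3\times10^{-48}~{\rm cm}^2$ near 100 GeV, at 90\% CL~\cite{LZ}. The proposed XLZD detector aims at about an order of magnitude more sensitivity~\cite{XLZD}.

With a universal gaugino mass, a thermal relic in No-Scale \fsu5 requires a gluino below 2.27 TeV~\cite{King}. Dilution of the relic extends this to 7.5 TeV~\cite{Ford}. The generalized model has a ``bulk'' region, with a bino near 100 GeV and right-handed sleptons below about 150 GeV~\cite{Yin}. The closest work to ours is the recent update of Ref.~\cite{LMN26}, which observed that $\sSI$ stays above a minimum in its heavy-gluino sample. That scan took $\mu>0$, an $SU(5)$ gaugino mass of 1.2--5 TeV, flippons of 1--10 TeV, and a nearly vanishing scalar mass. Lower limits on $\sSI$ in other frameworks have relied on relic density or naturalness requirements~\cite{floors}. We know of no earlier bound in terms of the slepton splitting.

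The scattering amplitude itself is standard~\cite{DN93,Hamaguchi}, but we need the signs of its terms. Consider a bino-like lightest supersymmetric particle (LSP) $\chi$, with $M_1>0$ and $|\mu|-M_1\gg m_Z$. Integrating out the higgsinos gives
\begin{equation}
m_\chi=M_1-\frac{g'^2}{4}\,\frac{M_1(v_u^2+v_d^2)+2\mu v_uv_d}{\mu^2-M_1^2},
\end{equation}
where $v_u^2+v_d^2=(246~{\rm GeV})^2$. The Higgs couplings of $\chi$ are the derivatives of this expression. Squark exchange proceeds through left-right mixing and through the $\tilde H_d$ admixture $g'(\mu v_u+M_1v_d)/[2(\mu^2-M_1^2)]$. Together they give
\begin{align}
\sSI&=\frac{g'^4f_N^2m_N^2m_r^2}{4\pi m_h^4}\,\mathcal{A}^2\equiv\bar\sigma\,\mathcal{A}^2,\label{eq:sigma}\\
\mathcal{A}&=\frac{M_1+\mu\sin2\beta}{\mu^2-M_1^2}+\mathcal{B}\,\mu\tan\beta,\label{eq:amp}
\end{align}
with
\begin{align}
\mathcal{B}={}&\frac{m_h^2}{f_N}\sum_{q=d,s,b}f_q\bigg[\frac{1}{9m_{\tilde q_L}^2m_{\tilde q_R}^2}\nonumber\\
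&+\frac{1}{\mu^2-M_1^2}\bigg(\frac{|\cos2\beta|}{m_A^2}+\frac{1}{6m_{\tilde q_L}^2}+\frac{1}{3m_{\tilde q_R}^2}\bigg)\bigg].
\end{align}
Here $m_r$ is the reduced mass, the $f_q>0$ are the scalar quark contents of the nucleon, and $f_N$ is the Higgs--nucleon coupling. Each omitted tree-level term is smaller than a retained one by the square of the weak scale over the heavy masses. With $f_N=0.308$~\cite{fN}, $g'^2=0.128$, $m_h=125.2$ GeV and $m_\chi\ge80$ GeV, we have $\bar\sigma\ge1.48\times10^{-40}~{\rm cm^2\,GeV^2}$.

Since $\mathcal{B}>0$, heavy Higgs and squark exchange always add to the $\sin2\beta$ term. Hence
\begin{align}
|\mathcal{A}|&\ge\frac{\sin2\beta}{\mu}+\frac{M_1}{\mu^2}&&(\mu>0),\label{eq:pos}\\
|\mathcal{A}|&\ge(1-\vartheta)\,\frac{\sin2\beta}{|\mu|}&&(\mu<0,\ \vartheta<1),\label{eq:neg}
\end{align}
where $\vartheta=M_1/(|\mu|\sin2\beta)$. The known blind spots~\cite{blind} require $\mu<0$ and $\vartheta\ge1$. Away from them, an upper bound on $|\mu|/\cos\beta$ gives a floor on $\sSI$.

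\section{Generalized No-Scale $\mathcal{F}$-$SU(5)$}

Each family consists of $F=(\mathbf{10},1)$, $\bar f=(\bar{\mathbf{5}},-3)$ and $\bar l=(\mathbf{1},5)$, the last being the right-handed charged lepton. The electroweak Higgs doublets lie in $h=(\mathbf{5},-2)$ and $\bar h=(\bar{\mathbf{5}},2)$, and a pair of ten-plets breaks the unified group. The flippons are a vector-like $(\mathbf{10},1)$ and a vector-like $(\mathbf{1},5)$ of mass $M_V$.

The $SU(3)$ and $SU(2)$ couplings meet at $M_{32}$, with common value $\alpha$, and $\alpha_5$ meets $\alpha_X$ at $M_{\mathcal F}$. The matching conditions at $M_{32}$ are~\cite{LMNW10}
\begin{equation}
\frac{25}{\alpha_1}=\frac{1}{\alpha_5}+\frac{24}{\alpha_X},\qquad
\frac{25M_1}{\alpha_1}=\frac{M_5}{\alpha_5}+\frac{24M_X}{\alpha_X}.
\end{equation}
At $M_{\mathcal F}$ we take real parameters with
\begin{equation}
0\le M_X\le M_5,\qquad M_0^2\ge0,\qquad A_0=0,
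\label{eq:bc}
\end{equation}
and leave $B_\mu$ free. The model of Ref.~\cite{Race} has $M_X=M_5$ and $M_0=B_\mu=0$. All benchmarks of Refs.~\cite{Yin,LMN26} have $M_X<M_5$ and $A_0=0$.

We work at leading order, meaning one-loop renormalization group equations (RGEs) with tree-level matching and masses. Electroweak symmetry breaking is imposed at a scale $Q$ of order the stop and gluino masses. The RGEs include the gauge couplings and the $t$, $b$ and $\tau$ Yukawa couplings. Yukawa couplings of the flippons and the ten-plet Higgs fields are omitted, and the right-handed neutrinos decouple at $M_{32}$.

For a running scale $E$, let $x=\ln(E/Q)/2\pi$. Denote its values at $M_V$, $M_{32}$ and $M_{\mathcal F}$ by $x_V$, $T$ and $L=T+\ell$, with $x_V=0$ if $M_V\le Q$. Then $d\alpha_a^{-1}/dx=-b_a$ and $M_a/\alpha_a$ is constant, with
\begin{align}
(b_1,b_2,b_3)&=(\tfrac{33}{5},1,-3)&&(0<x<x_V),\nonumber\\
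(b_1,b_2,b_3)&=(\tfrac{42}{5},4,0)&&(x_V<x<T),\nonumber\\
(b_X,b_5)&=(\tfrac{37}{4},-2)&&(T<x<L).
\end{align}
In the derivation we use units in which $M_3(Q)=1$. By Eq.~(\ref{eq:bc}), $0\le M_1\le M_2\le M_3\le1$ below $M_{32}$ and $0\le M_X\le M_5\le1$ above it. The gauge couplings are ordered in the same way.

For $y=t,b,\tau$, let $Y_y$ be the squared Yukawa coupling divided by $4\pi$, and $A_y$ the trilinear term. Let $\Sigma_y$ be the sum of the three squared soft masses at the vertex, and put $X_y=\Sigma_y+A_y^2$. The general RGEs~\cite{MV} (see Ref.~\cite{EMO} for flipped $SU(5)$) become
\begin{align}
\frac{d\ln Y_y}{dx}&=-\gamma_y+\sum_{y'}n_{yy'}Y_{y'},\label{eq:rgY}\\
A_y(x)&=a_y(x)-\sum_{y'}\int_x^Ln_{yy'}Y_{y'}A_{y'},\label{eq:rgA}\\
\Sigma_y(x)&=S_y(x)-\sum_{y'}\int_x^Ln_{yy'}Y_{y'}X_{y'}.\label{eq:rgS}
\end{align}
The pure gauge terms are $\gamma_y=\sum_aC_a^y\alpha_a$ and
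\begin{align}
a_y(x)&=\int_x^L\sum_aC^y_a\alpha_aM_a,\nonumber\\
S_y(x)&=3M_0^2+2\int_x^L\sum_aC^y_a\alpha_aM_a^2 .
\end{align}
With rows ordered as $t,b,\tau$, the coefficients below $M_{32}$ are
\begin{equation}
n=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix},\quad
(C_1,C_2,C_3)=\begin{pmatrix}\frac{13}{15}&3&\frac{16}{3}\\[2pt]\frac{7}{15}&3&\frac{16}{3}\\[2pt]\frac95&3&0\end{pmatrix}.
\end{equation}
Above $M_{32}$, the fields $F,\bar f,\bar l,h,\bar h$ receive $(Y_t,Y_b,Y_\tau)$ loops with multiplicities $(2,3,0)$, $(4,0,1)$, $(0,0,5)$, $(0,3,1)$ and $(4,0,0)$. Summing over the vertices $F\bar f\bar h$, $FFh$ and $\bar f\bar lh$ gives
\begin{equation}
n=\begin{pmatrix}10&3&1\\4&9&1\\4&3&7\end{pmatrix},\quad
(C_X,C_5)=\begin{pmatrix}\frac{7}{10}&\frac{84}{5}\\[2pt]\frac{3}{10}&\frac{96}{5}\\[2pt]\frac{19}{10}&\frac{48}{5}\end{pmatrix}.
\end{equation}

We next define the constants that enter the bound. Let $c(x)$ and $2G(x)$ be the non-Abelian gaugino contributions to $a_\tau$ and $S_\tau$. Then $G$ is also the non-Abelian contribution to each Higgs squared mass. Subscripts $Q$, $V$ and $T$ denote values at $x=0$, $x_V$ and $T$. Let $\hat a_y$ be $a_y(0)$ evaluated for $M_X=M_5$ at $M_{\mathcal F}$, which is its largest value, and let $\Gamma_y=\int_0^L\gamma_y$. All of these are elementary, because on each interval
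\begin{equation}
\int\alpha_aM_a^r\,dx=\frac{M_a^r}{r\,b_a}\qquad(r=1,2),
\end{equation}
and the integrand is constant when $b_a=0$. With $m=M_3(T)$, define
\begin{align}
\gamma&=\tfrac{16}{3}\alpha+3\alpha_2(0),&
q&=\tfrac{16}{3}\alpha m+3\alpha_2(0)M_2(0),\nonumber\\
p&=q/\gamma,&
P&=(\hat a_t-p)^2+p^2+0.04,\nonumber\\
\gamma'&=\gamma-0.11,&
k&=q/\hat a_b,\qquad\lambda=\gamma'+k,\nonumber\\
j_1&=\hat a_b/\lambda,&
j_2&=2j_1+\hat a_b^2/(\lambda+k).
\end{align}
Next put $e(x)=\exp(-\int_0^x\gamma_\tau)$, $z(x)=\alpha/\alpha_2(x)$, $e_*=\min(e_T,e_V/z_V)$ and $\bar c=c_T+3m/4$, and define
\begin{align}
D_0={}&x_Ve_V(2G_V+c_V^2)\nonumber\\
&+\frac{e_*}{4\alpha}\Big[\tfrac12\big(2G_T+\tfrac34m^2+\bar c^2\big)(z_V^2-1)\nonumber\\
&\qquad\quad-\tfrac32m\bar c\,(z_V-1)-\tfrac{3}{16}m^2\ln z_V\Big],\nonumber\\
D_1={}&\frac{3(j_2+2c_Qj_1)}{\lambda+\gamma_\tau(0)}.
\label{eq:D0}
\end{align}
Finally, the Yukawa couplings $\hat Y_y=Y_y(0)$ enter through
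\begin{align}
\rho&=\frac{6\hat Y_t}{\gamma},&
\epsilon&=\frac{10\,\ell\,\hat Y_t}{\rho+(1-\rho)e^{\gamma T}},\nonumber\\
\theta&=(4T+7\ell)\hat Y_\tau,&
\zeta&=\frac{3\hat Y_bj_2}{2G_Q}.
\end{align}

\begin{table*}[t]
\centering
\caption{Constants entering the bound, evaluated from the closed forms in the text. $Q$ and $M_V$ are in TeV. Other dimensionful entries are in units of $M_3(Q)$.}
\begin{tabular}{cc||ccc|cc|cc|cccc|cccc}\hline
$Q$&$M_V$&$\alpha^{-1}$&$T$&$\ell$&$\gamma$&$q$&$\hat a_t$&$\hat a_b$&$G_Q$&$c_Q$&$G_T$&$c_T$&$\rho\sin^2\beta$&$P$&$D_0$&$D_1$\\ \hline\hline
2&2&11.90&4.825&0.423&0.544&0.485&3.254&3.299&0.629&0.783&0.308&0.319&0.590&6.42&5.07&149\\
2&10&12.67&4.825&0.395&0.517&0.432&2.868&2.903&0.520&0.690&0.241&0.264&0.621&4.87&4.09&130\\
2&100&13.77&4.825&0.354&0.484&0.371&2.443&2.465&0.403&0.583&0.171&0.203&0.664&3.44&3.03&110\\
10&10&13.70&4.575&0.349&0.483&0.429&2.686&2.711&0.533&0.662&0.227&0.233&0.586&4.06&3.82&126\\
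10&1000&15.90&4.575&0.268&0.429&0.329&1.999&2.005&0.334&0.483&0.114&0.135&0.660&2.15&2.20&91\\
100&100&16.30&4.200&0.261&0.418&0.372&2.082&2.088&0.431&0.530&0.147&0.149&0.576&2.25&2.62&97\\ \hline
\end{tabular}
\label{tab:const}
\end{table*}

Table~(\ref{tab:const}) evaluates these constants for six choices of $(Q,M_V)$. The inputs are rounded Standard Model running couplings,
\begin{equation}
\begin{array}{c|c|c}
Q&(\alpha_1^{-1},\alpha_2^{-1},\alpha_3^{-1})&y_t\sin\beta\\ \hline
2~{\rm TeV}&(57.0,\,31.2,\,11.9)&0.82\\
10~{\rm TeV}&(55.9,\,32.0,\,13.7)&0.77\\
100~{\rm TeV}&(54.4,\,33.1,\,16.3)&0.71
\end{array}
\end{equation}
with $y_\tau\cos\beta=0.0102$ and $y_b\cos\beta=0.0135$ throughout. The last value is conservative at the higher scales.

We call the inputs admissible if
\begin{align}
&\alpha\ge0.05,\quad\alpha_1(0)\ge\tfrac1{60},\quad0<\alpha\ell\le0.04,\quad\gamma\ell\le0.3,\nonumber\\
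&\Gamma_t,\Gamma_b\le4,\quad\Gamma_\tau\le1.5,\quad P\ge2,\quad2G_Q+c_Q^2\le2,\nonumber\\
&e^{-\lambda T}\le\min(G_T/G_Q,\,c_T/c_Q),\quad\hat Y_t+6\hat Y_b\le0.11,\nonumber\\
&\hat Y_b\le\min(0.01,\,0.03\gamma'),\quad\hat Y_\tau\le0.006,\nonumber\\
&\rho\le0.9,\quad\epsilon\le0.1,\quad\theta\le0.12,\quad\zeta\le0.65.
\label{eq:adm}
\end{align}
These conditions involve only couplings and thresholds. Every row of Table~(\ref{tab:const}) satisfies them for all $2\le\tan\beta\le25$, as can be checked at the two endpoints. The largest values are $(\Gamma_t,\Gamma_b,\Gamma_\tau)=(3.61,3.62,1.37)$, $(\rho,\epsilon)=(0.83,0.092)$ at $\tan\beta=2$, and $(\theta,\zeta)=(0.115,0.62)$ at $\tan\beta=25$.

\section{A Slepton Bound on the Higgs Bilinear Mass}

The tau Yukawa coupling is well known to split the stau from the selectron~\cite{split}. We measure the effect by
\begin{equation}
\Delta^2\equiv m_{\tilde e_R}^2-m_{\tilde\tau_1}^2+m_\tau^2 .
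\end{equation}
Our central result is that, for admissible inputs and any soft terms obeying Eq.~(\ref{eq:bc}),
\begin{align}
\mu^2&\le\mathcal{N}\,\big[M_3^2(Q)+M_0^2\big],\label{eq:mu}\\
\Delta^2&\ge2\hat Y_\tau\mathcal{D}\,\big[M_3^2(Q)+M_0^2\big].\label{eq:Delta}
\end{align}
Here, with $s=\tan^2\beta/(\tan^2\beta-1)$,
\begin{align}
\mathcal{N}&=\tfrac{s}{2}(1+\rho P)-G_Q,\nonumber\\
\mathcal{D}&=(1-\theta)\big[(1-1.4\epsilon)D_0-\hat Y_bD_1\big].
\end{align}
The factor $\mathcal{D}$ is positive for all the inputs above. The SUSY breaking scale then cancels in the ratio, leaving
\begin{equation}
|\mu|\le K\Delta\cos\beta,\qquad
K=\frac{1}{y_\tau\cos\beta}\sqrt{\frac{2\pi\mathcal{N}}{\mathcal{D}}}\,.
\label{eq:main}
\end{equation}
The rest of this section is the proof. We write $w_y=n_{yy}Y_y$.

\emph{The Yukawa couplings decrease with energy.} Suppose that $Y_y\le\hat Y_y$ for all three couplings at some $x$. Below $M_{32}$, Eq.~(\ref{eq:adm}) gives $\frac{13}{15}\alpha_1\ge Y_b$ and $\frac7{15}\alpha_1\ge Y_\tau$, so that
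\begin{align}
&\gamma_t-Y_b\ge\gamma>6Y_t,\qquad\gamma_\tau\ge0.08>3Y_b+4Y_\tau,\nonumber\\
&\gamma_b-Y_t-6Y_b-Y_\tau\ge\gamma'.
\end{align}
Above $M_{32}$ we have $(\gamma_t,\gamma_b,\gamma_\tau)\ge(15.5,17.7,8.8)\alpha$, $(Y_t,Y_b,Y_\tau)\le(1.25,0.2,0.12)\alpha$ and $\gamma\le25\alpha/3$. These imply
\begin{align}
&\gamma_t-3Y_b-Y_\tau>\max(\gamma,10Y_t),\nonumber\\
&\gamma_b-4Y_t-9Y_b-Y_\tau>\gamma,\nonumber\\
&\gamma_\tau>4Y_t+3Y_b+7Y_\tau.
\end{align}
All three couplings therefore strictly decrease, and the supposition holds up to $L$. Integrating Eq.~(\ref{eq:rgY}),
\begin{equation}
Y_b(x)\le\hat Y_be^{-\gamma'x},\qquad
Y_t(x)\,e^{-\int_0^xw_t}\le\hat Y_te^{-\gamma x}.
\label{eq:decay}
\end{equation}
For $x<T$ we also have $dY_t^{-1}/dx\ge\gamma Y_t^{-1}-6$, which gives $Y_t(T)\le\hat Y_t/[\rho+(1-\rho)e^{\gamma T}]$. Using $\gamma'\ell\le0.3$ for the part above $M_{32}$, we obtain
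\begin{align}
\int_T^Lw_t&\le\epsilon,&\int_0^Lw_\tau&\le\theta,\nonumber\\
\int_0^Lw_b&\le\frac{6\hat Y_b}{\gamma'}\le0.18,&\int_0^Ln_{tb}Y_b&\le0.03 .
\label{eq:ints}
\end{align}

\emph{The self-coupling of each vertex can be summed exactly.} Define $J_y(x)=\int_x^Lw_yA_y$ and $\Phi_y(x)=\int_x^Lw_yX_y$. Put $\tilde a_y=A_y+J_y$ and $\tilde S_y=\Sigma_y+\Phi_y$. These equal $a_y$ and $S_y$ minus the contributions of the other two Yukawa couplings. Differentiation gives
\begin{align}
-\frac{dJ_y}{dx}&=w_y(\tilde a_y-J_y),\nonumber\\
-\frac{d(\Phi_y+J_y^2)}{dx}&=w_y\big[\tilde S_y+\tilde a_y^2-(\Phi_y+J_y^2)\big].
\end{align}
Both equations are linear. In terms of the measure $d\nu_y(x')=w_y(x')\exp(-\int_x^{x'}w_y)\,dx'$ on $[x,L]$, their solutions are
\begin{equation}
J_y=\int\tilde a_y\,d\nu_y,\qquad
\Phi_y=\int(\tilde S_y+\tilde a_y^2)\,d\nu_y-J_y^2 .
\label{eq:id}
\end{equation}
This is a rewriting of the known integrated RGEs~\cite{exact}. The total mass of $\nu_y$ is at most $\min(1,\int_x^Lw_y)$. If we complete $\nu_y$ to a probability measure by placing the missing mass at $\tilde a_y=0$, then $\Phi_y$ is $\int\tilde S_y\,d\nu_y$ plus the variance of $\tilde a_y$.

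\emph{The soft terms do not change sign.} We show that
\begin{equation}
\tilde a_t,\ \tilde S_t,\ A_b,\ \Sigma_b,\ A_\tau,\ \Sigma_\tau>0\qquad(0\le x<L).
\label{eq:posit}
\end{equation}
This is true just below $L$, where the Yukawa terms are of relative order $L-x$. Suppose that it holds on $(x,L)$. It suffices to show that each quantity at $x$ exceeds a fixed positive fraction of its pure gauge value.

By Eq.~(\ref{eq:id}), $J_t$ and $\Phi_t$ are non-negative on $[x,L]$. The top coupling subtracts $\frac16\Phi_t+\frac7{30}\Phi_t^*$ from $\Sigma_b$ and $\frac25\Phi_t^*$ from $\Sigma_\tau$, where a star denotes the value at $\max(x,T)$. The same holds for $A_b$ and $A_\tau$, with $J_t$ in place of $\Phi_t$. Every subtraction is thus non-negative, so each quantity in Eq.~(\ref{eq:posit}) is at most its pure gauge value.

The pure gauge values decrease with $x$. The Cauchy--Schwarz inequality gives $a_y^2\le\frac12S_y\int_x^L\gamma_y$, and hence
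\begin{equation}
a_t^2\le2S_t,\qquad X_b\le3S_b,\qquad X_\tau\le\tfrac74S_\tau .
\end{equation}
Comparing integrands, $a_t$ and $a_b$ are within a factor $8/7$ of each other and neither is below $a_\tau$. Above $M_{32}$ we also have $a_t\le\frac74a_\tau$ and $a_b\le2a_\tau$. The $S_y$ obey the same comparisons.

A variable confined to $[0,a_t]$ has variance at most $a_t^2/4$. Also $\int_T^L\gamma_t\le0.7$, so that $S_t^*+a_t^{*2}\le1.35S_t^*$. Equation~(\ref{eq:id}) then yields
\begin{equation}
J_t\le a_t,\quad\Phi_t\le\tfrac32S_t,\quad
J_t^*\le\epsilon a_t^*,\quad\Phi_t^*\le1.35\,\epsilon S_t^* .
\end{equation}
Combining these estimates with Eq.~(\ref{eq:ints}),
\begin{align}
a_t-\tilde a_t&\le0.06\,a_t,\qquad S_t-\tilde S_t\le0.18\,S_t,\nonumber\\
a_b-A_b&\le(0.22+0.18+0.03)\,a_b,\nonumber\\
S_b-\Sigma_b&\le(0.33+0.54+0.06)\,S_b .
\label{eq:loss}
\end{align}
The three entries in each bracket come from $Y_t$, $Y_b$ and $Y_\tau$.

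The tau vertex needs a finer estimate of the bottom term. Since no gaugino mass exceeds 1, and $-da_y/dx\ge q$ for $y=t,b$, these two vertices obey
\begin{equation}
S_y\le3M_0^2+2a_y,\qquad a_y(x)\le\hat a_y-qx .
\label{eq:env}
\end{equation}
In particular $a_b\le\hat a_be^{-kx}$, and Eq.~(\ref{eq:decay}) gives
\begin{align}
\tilde a_\tau&\ge(1-0.7\epsilon)a_\tau-3\hat Y_bj_1e^{-\lambda x},\nonumber\\
\tilde S_\tau&\ge(1-\epsilon)S_\tau-3\hat Y_bj_2e^{-\lambda x}-0.27M_0^2 .
\label{eq:tau}
\end{align}
On $[0,T]$ the functions $G$ and $c$ are concave, because $\alpha_2$ and $M_2$ increase with $x$. The endpoint condition in Eq.~(\ref{eq:adm}) then implies $G\ge G_Qe^{-\lambda x}$ and $c\ge c_Qe^{-\lambda x}$. As $j_2\ge2j_1$ and $G_Q\le c_Q$, the bottom terms remove at most a fraction $\max(\zeta,0.09)$ of $a_\tau$ or $S_\tau$. For $x\ge T$ they remove at most $18\hat Y_b\ell<0.17$, since there $X_b\le6S_\tau$ and $A_b\le2a_\tau$.

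The tau self-coupling removes a further fraction of at most $\frac74\theta$. The total is at most $0.1+0.65+0.21<1$, which completes the proof of Eq.~(\ref{eq:posit}).

\emph{The upper bound on $\mu$.} Insert $-J_t^2\le1-2J_t$ into Eq.~(\ref{eq:id}) at $x=0$, and use Eq.~(\ref{eq:env}). With $u=a_t-\tilde a_t$,
\begin{equation}
\Phi_t(0)\le1+\int\big[3M_0^2+a_t^2+u(2-2a_t+u)\big]d\nu_t .
\end{equation}
The last term is convex in $u$, and $0\le u\le0.06a_t$. It is therefore at most $0.06/1.94<0.04$.

By Eq.~(\ref{eq:decay}), $\nu_t$ has density at most $\rho\gamma e^{-\gamma x}$ on $[0,T]$. Its mass on $[T,L]$ is at most $\frac53\gamma\ell\rho e^{-\gamma T}\le\frac12\rho e^{-\gamma T}$, so its total mass is at most $\rho$. With $\Lambda=\hat a_t-qT\ge a_t(T)$,
\begin{align}
\int_T^\infty\gamma e^{-\gamma x}(\hat a_t-qx)^2dx&=e^{-\gamma T}\big[(\Lambda-p)^2+p^2\big]\nonumber\\
&\ge\tfrac12e^{-\gamma T}\Lambda^2 .
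\end{align}
This tail covers the contribution of $[T,L]$, and so
\begin{equation}
\int a_t^2\,d\nu_t\le\rho\int_0^\infty\gamma e^{-\gamma x}(\hat a_t-qx)^2dx .
\end{equation}
The last integral equals $(\hat a_t-p)^2+p^2$. We conclude that
\begin{equation}
\Phi_t(0)\le1+\rho P+3\rho M_0^2 .
\label{eq:Phi}
\end{equation}

The two Higgs squared masses have the same pure gauge value, which is at least $G_Q+M_0^2$. Yukawa terms lower $m_{H_d}^2$, and they lower $m_{H_u}^2$ by $\frac12\Phi_t(0)-\frac1{10}\Phi_t(T)$.

The hypercharge trace $\mathcal{S}={\rm Tr}(Q_Ym^2)$ also contributes. It shifts each squared mass by $-Q_Yd$, where $d=\frac35\int_0^T\alpha_1\mathcal{S}$, and so cancels in $\Sigma_y$ and in the slepton splitting. The $U(1)_X$ trace vanishes above $M_{32}$. Removing the Higgs triplets therefore leaves $\mathcal{S}(T)=m_{H_d}^2(T)-m_{H_u}^2(T)\le\frac25\Phi_t(T)$. At lower scales $\mathcal{S}$ stays between zero and $\mathcal{S}(T)$. Since $\int_0^T\alpha_1\le\Gamma_\tau/4.8$, we find $d\le0.075\,\Phi_t(T)$.

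The minimization condition now gives
\begin{align}
\mu^2&=\frac{m_{H_d}^2-m_{H_u}^2\tan^2\beta}{\tan^2\beta-1}-\frac{m_Z^2}{2}\nonumber\\
&\le s\big[\tfrac12\Phi_t(0)-\tfrac1{10}\Phi_t(T)+\max(d,0)\big]-G_Q-M_0^2\nonumber\\
&\le\mathcal{N}+\big(\tfrac32s\rho-1\big)M_0^2 .
\end{align}
Because $P\ge2$ and $G_Q\le1$, the coefficient of $M_0^2$ is at most $\mathcal{N}$. This proves Eq.~(\ref{eq:mu}).

\emph{The lower bound on $\Delta$.} The smaller eigenvalue of the stau mass matrix is at most its right-handed diagonal entry. Thus $\Delta^2$ is at least the difference between the right-handed selectron and stau soft squared masses. That difference is
\begin{equation}
2\int_0^TY_\tau X_\tau+5\int_T^LY_\tau X_\tau\ge\tfrac12\Phi_\tau(0).
\end{equation}
In Eq.~(\ref{eq:id}) we have $J_\tau^2\le\theta\int\tilde a_\tau^2\,d\nu_\tau$. By Eq.~(\ref{eq:rgY}), the density of $\nu_\tau$ on $[0,T]$ is at least $4\hat Y_\tau e(x)$. Hence
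\begin{equation}
\Delta^2\ge2\hat Y_\tau(1-\theta)\int_0^Te(x)\,(\tilde S_\tau+\tilde a_\tau^2)\,dx .
\label{eq:Dint}
\end{equation}
Equation~(\ref{eq:tau}) and the inequality $\tilde a_\tau^2\ge2c\,\tilde a_\tau-c^2$ give
\begin{align}
\tilde S_\tau+\tilde a_\tau^2\ge{}&(1-1.4\epsilon)(2G+c^2)+2.4M_0^2\nonumber\\
&-3\hat Y_b(j_2+2c_Qj_1)e^{-\lambda x}.
\end{align}
Since $e(x)\le e^{-\gamma_\tau(0)x}$, the negative term removes at most $\hat Y_bD_1$ from the integral.

On $[0,x_V]$, the product $e\,(2G+c^2)$ is at least its value at $x_V$. On $[x_V,T]$ we have $|dx|=|dz|/4\alpha$ and
\begin{equation}
2G+c^2=2G_T+\tfrac34m^2+\bar c^2-\frac{3m\bar c}{2z}-\frac{3m^2}{16z^2}.
\end{equation}
There $e(x)$ is a product of powers of two positive linear functions, with exponents $3/4$ and $3/14$. These sum to less than one, so $e$ is concave and $e\ge e_*z$. Integration gives $\int_0^Te\,(2G+c^2)\ge D_0$.

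Finally, Eq.~(\ref{eq:adm}) implies $D_0\le2\int_0^Te$. The coefficient of $M_0^2$ in Eq.~(\ref{eq:Dint}) is therefore at least $2\hat Y_\tau\mathcal{D}$. This proves Eq.~(\ref{eq:Delta}), and with it Eq.~(\ref{eq:main}).

\section{A Slepton and Xenon Case Study}

For $\mu>0$, Eqs.~(\ref{eq:pos}) and (\ref{eq:main}) give $\mathcal{A}\ge2\sin\beta/(K\Delta)$, that is,
\begin{equation}
\sSI\ge2.3\times10^{-48}\,{\rm cm}^2\,\sin^2\!\beta
\left(\frac{160}{K}\right)^{2}\left(\frac{100~{\rm GeV}}{\Delta}\right)^{2}.
\label{eq:floor}
\end{equation}
For $\mu<0$ and $\vartheta<1$, the right side is multiplied by $(1-\vartheta)^2$. The soft terms $M_5$, $M_X$, $M_0$ and $B_\mu$ have dropped out. The gluino mass enters only logarithmically, through the dependence of $K$ on $Q$.

\begin{table}[t]
\centering
\caption{The constant $K$ of Eq.~(\ref{eq:main}), rounded upward, with $Q$ and $M_V$ in TeV. The last line is the floor on $\sSI$ at $\Delta=100$ GeV and $\mu>0$, in units of $10^{-48}~{\rm cm}^2$, for the largest $K$ in each column.}
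\begin{tabular}{cc||c|c|c|c|c}\hline
$Q$&$M_V$&$\tan\beta=2$&3&5&10&25\\ \hline\hline
2&2&205&172&158&156&187\\
2&10&211&177&163&161&196\\
2&100&223&187&173&171&215\\
10&10&193&161&148&146&179\\
10&1000&217&183&169&169&218\\
100&100&182&153&141&139&173\\ \hline
\multicolumn{2}{c||}{floor}&0.95&1.5&1.9&2.0&1.2\\ \hline
\end{tabular}
\label{tab:K}
\end{table}

Table~(\ref{tab:K}) lists $K$ and the resulting floor. At fixed $\tan\beta$, $K$ varies by about a quarter over the six rows. It decreases along $Q=M_V=2$, 10 and 100 TeV, so the heavier spectra have a slightly higher floor.

Intermediate values of $\tan\beta$ are controlled by monotonicity: $\mathcal{N}$ and $\epsilon$ decrease with $\tan\beta$, while $\sin\beta$, $\theta$ and $\hat Y_b$ increase. Taking the less favorable endpoint of each between adjacent columns gives, in every row,
\begin{equation}
\sSI\ge0.9\times10^{-48}\,{\rm cm}^2\left(\frac{100~{\rm GeV}}{\Delta}\right)^2
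\end{equation}
for all $2\le\tan\beta\le25$. Other choices of $Q$ and $M_V$ follow by substitution in the closed forms.

The gluino correlation of Ref.~\cite{Race} also acquires an analytic form. For $M_0=0$ and $\mu>0$, Eqs.~(\ref{eq:pos}) and (\ref{eq:mu}) give
\begin{equation}
\sSI\ge\bar\sigma\left[\frac{\sin2\beta}{\sqrt{\mathcal{N}}\,M_3}+\frac{M_1}{\mathcal{N}M_3^2}\right]^2 .
\end{equation}
This bound falls with the gluino mass, whereas Eq.~(\ref{eq:floor}) does not at fixed slepton masses.

The stau need not be observed to use Eq.~(\ref{eq:floor}). A neutralino LSP requires $m_{\tilde\tau_1}\ge m_\chi$, so $\Delta^2$ may be replaced by $m_{\tilde e_R}^2-m_\chi^2+m_\tau^2$. The floor is then a function on the mass plane in which the LHC reports its slepton searches. The inference also runs in reverse. If a bino near 100 GeV makes up the halo, with $\mu>0$ and $\tan\beta$ between 5 and 10, LZ already requires $\Delta\gtrsim80$ GeV.

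\begin{table}[t]
\centering
\caption{Comparison with published spectra. Masses are in GeV. The bound $K$ uses the row $(Q,M_V)=(2,10)$ TeV at the listed $\tan\beta$, which only approximates the scales of each point.}
\begin{tabular}{c|c|c|c|c||c|c}\hline
Ref.&$\tan\beta$&$m_{\tilde e_R}$&$m_{\tilde\tau_1}$&$\mu$&$\mu/(\Delta\cos\beta)$&$K$\\ \hline\hline
\cite{LMN26}&2.21&150&136&4090&157&198\\
\cite{LMN26}&3.55&139&105&3340&135&170\\
\cite{LMN26}&4.88&147&105&2630&127&163\\
\cite{Race}&22.75&333&200&1357&116&187\\ \hline
\end{tabular}
\label{tab:check}
\end{table}

Published numerical spectra offer an independent check, shown in Table~(\ref{tab:check}). Reference~\cite{LMN26} does not list $\mu$, so we estimate it from $\mu^2\simeq m_A^2\sin^2\beta-m_{\tilde e_L}^2$, which holds at small $\tan\beta$. All four points obey the bound. At small $\tan\beta$, $K$ exceeds the actual ratio by less than 30\%.

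The published cross sections also display the scaling of Eq.~(\ref{eq:floor}). Across the seventeen benchmarks of Refs.~\cite{Yin,LMN26}, the gluino mass ranges from 2.3 to 5.0 TeV and $\sSI$ varies by a factor of four. Yet $\sSI(\Delta/100~{\rm GeV})^2$ always lies between $1.0$ and $1.5\times10^{-47}~{\rm cm}^2$.

That normalization is higher than ours. For the $\tan\beta=4.88$ point, Eq.~(\ref{eq:sigma}) gives about $4\times10^{-48}~{\rm cm}^2$, twice our floor, while Ref.~\cite{LMN26} quotes $1.4\times10^{-47}~{\rm cm}^2$. Older nucleon matrix elements are a likely source of much of this difference, though we have not verified it. The floor is respected with either value.

We finally turn to the bulk region. We characterize it by $m_{\tilde e_R}\le155$ GeV, $m_{\tilde\tau_1}\ge95$ GeV and $80\le m_\chi\le103$ GeV, which includes every benchmark of Ref.~\cite{LMN26} with the observed relic density. Then $\Delta\le123$ GeV. In the rows with $M_V\le10$ TeV, $\mathcal{D}\ge3.3$ for $\tan\beta\le10$ and $\mathcal{D}\ge2.2$ for $\tan\beta\le25$. Equation~(\ref{eq:Delta}) gives $M_3\le136\,\Delta\cos\beta$ and $M_3\le166\,\Delta\cos\beta$ in the two ranges.

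Identifying $M_3$ with the gluino mass and imposing the LHC limit, we obtain for these rows, within $2\le\tan\beta\le25$,
\begin{align}
&\tan\beta<7.5,\qquad m_{\tilde g}\le7.5~{\rm TeV},\nonumber\\
&\sSI\ge7\times10^{-49}~{\rm cm}^2\qquad(\mu>0).
\end{align}
The floor rises to $1.1\times10^{-48}~{\rm cm}^2$ for $\tan\beta\ge3$. For $\mu<0$, which Ref.~\cite{LMN26} did not scan, higgsinos heavier than 2 TeV give $\vartheta<0.2$, and at least 60\% of the floor remains. These values do not exclude the bulk region. They place its lower edge within the intended reach of XLZD, including spectra whose gluino is far beyond the 2.8 TeV discovery reach of the high-luminosity LHC~\cite{LMN26}.

\section{Conclusions}

Collider and direct detection searches for No-Scale \fsu5 remain linked when the gluino is too heavy to produce. We have shown that the selectron--stau splitting bounds the Higgs bilinear mass through $|\mu|\le K\Delta\cos\beta$, with $K$ between about 140 and 220 for the scales tabulated. The resulting floor on $\sSI$ is of order $10^{-48}~{\rm cm}^2\,(100~{\rm GeV}/\Delta)^2$. It applies to both the one-parameter and the generalized models, for any universal scalar mass and any cosmological history. The same mechanism accounts for the nearly constant value of $\sSI\Delta^2$ among the published light-slepton benchmarks.

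The inequalities on $\mu$ and $\Delta$ are exact consequences of the stated one-loop RGEs and tree-level mass relations. We have not bounded two-loop or threshold corrections, and our evidence that they preserve the result is the comparison in Table~(\ref{tab:check}). A nonzero $A_0$, CP phases, $\tan\beta>25$, and the running induced by large flippon Yukawa couplings lie outside the numerical conclusions. Within that scope, a tenfold improvement on the LZ limit would test the slepton bulk region whether or not the LHC finds the gluino.

\end{document}
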